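\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tsum}{\mathbin{\tilde+}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\clconv}{\overline{conv}}
\DeclareMathOperator{\lin}{lin}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The largest ideal of narrow operators]{The largest ideal of narrow
operators on Banach spaces with the Daugavet property}
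\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the members of the largest operator ideal for which the
Daugavet equation holds on all spaces with the Daugavet property. This is
also the largest ideal of narrow operators. In particular, a separable space
$Y$ is slicely countably determined if and only if every operator from a
space with the Daugavet property into $Y$ is narrow. It follows that an
operator factoring through a space with an unconditional basis can fail the
Daugavet equation. We also construct a narrow operator on $L_1$ which is not
narrow in the sense of Plichko and Popov.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the \emph{Daugavet property} \cite{KSSW} when all
rank-one operators $T\colon X\to X$ obey the \emph{Daugavet equation}
\begin{equation}\label{DE}
\|\Id+T\|=1+\|T\|.
\end{equation}
The standard examples are $C[0,1]$ and $L_1[0,1]$. On such a space
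(\ref{DE}) spreads from rank-one operators to much larger classes
(\cite{KSSW}, \cite{Shv}), and one would like to know where this stops.

Kadets, Shvidkoy and Werner \cite{KSW} approached the problem through
\emph{narrow} operators, whose definition is recalled below. Narrow
operators from $X$ to $X$ satisfy (\ref{DE}). The main theorems of
\cite{KSW} assert that strong Radon-Nikod\'ym operators and operators fixing
no copy of $\ell_1$ are narrow, and even belong to the central part of the
class of narrow operators. Avil\'es, Kadets, Mart\'{\i}n, Mer\'{\i} and
Shepelska \cite{AKMMS} found a common reason for narrowness in these two
cases. They introduced slicely countably determined (SCD) sets and proved
that hereditarily SCD operators are narrow. Kadets and Shepelska \cite{KS}
then showed that the operators majorised by hereditarily SCD ones form an
operator ideal. To our knowledge this is the largest ideal known to consist
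of narrow operators on every space with the Daugavet property, and no
converse to these results has been available. The most direct route to a
converse was closed by L\~oo and Perreau \cite{LP}: a separable space which
is not SCD need not contain an isomorphic copy of any space with the
Daugavet property.

Here we give a condition which is both necessary and sufficient. In
Section~\ref{sec2} we define \emph{slicely determined} operators and show
that they form a strictly larger class than the ideal of \cite{KS}. In
Section~\ref{sec3} we prove that they belong to the central part; this half
adapts the methods of \cite{AKMMS} and \cite{KS}. The main new step is taken
in Section~\ref{sec4}. Given any $T\colon Z\to Y$ which is not slicely
determined, we construct a space $X$ with the Daugavet property and operators
$Q\colon X\to Z$ and $U\colon Y\to X$ such that neither $UTQ$ nor $-UTQ$
satisfies (\ref{DE}). Thus the slicely determined operators form the largest
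ideal of narrow operators, and the largest ideal satisfying the Daugavet
equation (Theorem~\ref{main} and Corollary~\ref{ideal}).

In Section~\ref{sec5} we deduce which range spaces force an operator to be
narrow, and which quotients $X/W$ force $W$ to inherit the Daugavet property.
In both cases the answer, for separable spaces, is exactly the class of SCD
spaces. Section~\ref{sec6}, which is independent of
Sections~\ref{sec2}--\ref{sec5}, answers Question~2 of \cite{KSW} in the
negative: a narrow operator on $L_1$ need not be $L_1$-narrow.

All spaces are real, and all operators are bounded and linear. We write
$B(X)$ and $S(X)$ for the unit ball and the unit sphere of $X$. By a
\emph{weakly open subset} of a set $A$ we always mean a non-empty, relatively
weakly open one.

The following terminology comes from \cite{KSW}. For operators $T_1,T_2$ on
$X$, with arbitrary range spaces $Y_1,Y_2$, let
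$T_1\tsum T_2\colon X\to Y_1\oplus_1Y_2$ be the map $x\mapsto(T_1x,T_2x)$. We
say that $T_2$ \emph{majorises} $T_1$ if $\|T_1x\|\le\|T_2x\|$ for all $x$.
An operator $T$ on $X$ is a \emph{strong Daugavet operator} if for all
$x,y\in S(X)$ and $\eps>0$ some $z\in S(X)$ satisfies $\|x+z\|>2-\eps$ and
$\|T(z-y)\|<\eps$. If $X$ has the Daugavet property, $T$ is \emph{narrow}
when $T\tsum x^*$ is a strong Daugavet operator for all $x^*\in X^*$. The
central part of the class of narrow operators consists of those $T$ for which
$T\tsum R$ is narrow whenever $R$ is. We call such operators \emph{central};
they are narrow, as one sees by taking $R=0$. A closed subspace $W\subset X$
is \emph{rich} if the quotient map onto $X/W$ is narrow.

We need the following facts. Part (a) is \cite[Lemma~2.2]{KSSW}. For (b) and
(c) see \cite[Lemma~3.10 and Theorem~4.7]{KSW}, and for (d) see
\cite[Section~3]{KSW}.

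\begin{lemma}\label{known}
\begin{enumerate}
\item[(a)] $X$ has the Daugavet property if and only if for all $x\in S(X)$,
$u\in B(X)$, $x^*\in X^*$ and $\eps>0$ there is $v\in B(X)$ with
$x^*(v)>x^*(u)-\eps$ and $\|x+v\|>2-\eps$.
\end{enumerate}
Now let $R$ be a narrow operator on $X$.
\begin{enumerate}
\item[(b)] If $V$ is a weakly open subset of $B(X)$, $u\in V$, $x\in S(X)$
and $\eps>0$, then some $v\in V$ satisfies $\|x+v\|>2-\eps$ and
$\|R(v-u)\|<\eps$.
\item[(c)] Each separable subspace of $X$ lies in a separable closed subspace
on which $R$ is narrow.
\item[(d)] $R\tsum x^*$ is narrow for each $x^*\in X^*$, and so is each
operator majorised by a multiple of $R$. If $R$ maps $X$ into $X$, it
satisfies {\rm(\ref{DE})}.
\end{enumerate}
\end{lemma}

\section{Slicely determined operators}\label{sec2}

According to \cite{AKMMS}, a bounded convex set $A$ is \emph{SCD} if it has
slices $V_1,V_2,\dots$ such that $A\subset\clconv\{v_n: n\in\N\}$ for every
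choice of $v_n\in V_n$. One may equally well use weakly open subsets instead
of slices \cite[Proposition~2.18]{AKMMS}. A separable space is SCD if all its
bounded convex subsets are. An operator $T$ on $Z$ is \emph{hereditarily SCD}
if all convex subsets of $T(B(Z))$ are SCD. The ball $B(C[0,1])$ is not SCD
\cite[Example~2.13]{AKMMS}.

We shall take the open sets in the domain of the operator and measure the
approximation in its range.

\begin{definition}
Let $T\colon Z\to Y$ be an operator and $A\subset Z$ a non-empty bounded
convex set. A sequence $(V_n)$ of weakly open subsets of $A$ is
\emph{$T$-determining} if
$$
T(A)\subset\clconv\{Tv_n: n\in\N\}\qquad
\text{whenever } v_n\in V_n \text{ for all } n.
$$
We call $T$ \emph{slicely determined} if every separable such $A$ has a
$T$-determining sequence.
\end{definition}

\begin{lemma}\label{elem}
\begin{enumerate}
\item[(a)] If $T\colon Z\to Y$ is slicely determined, then so are $TQ$, for
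every operator $Q$ into $Z$, and every operator majorised by a multiple
of~$T$.
\item[(b)] If all separable convex subsets of $T(B(Z))$ are SCD, then $T$ is
slicely determined.
\item[(c)] $\Id_Y$ is slicely determined if and only if every separable
closed subspace of $Y$ is SCD.
\end{enumerate}
\end{lemma}

\begin{proof}
The preimages in $A$ of a $T$-determining sequence for $Q(A)$ form a
$TQ$-determining sequence for $A$. If $T'$ is majorised by a multiple of $T$,
every $T$-determining sequence is $T'$-determining. This proves (a). For (b),
take the preimages in $A$ of a determining sequence of slices of $T(A)$.
Part (c) restates the definition.
\end{proof}

Separable Radon-Nikod\'ym sets and separable bounded convex sets without
$\ell_1$-sequences are SCD \cite[Example~2.9 and Theorem~2.22]{AKMMS}. Hence
strong Radon-Nikod\'ym operators and operators fixing no copy of $\ell_1$ are
slicely determined, and so are all members of the ideal of \cite{KS}. To find
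further examples we use a criterion modelled on
\cite[Proposition~2.8]{AKMMS}.

\begin{lemma}\label{small}
Suppose that for every bounded convex $A\subset Z$ and every $\delta>0$, each
weakly open subset of $A$ contains a weakly open subset $V$ with
$\diam T(V)<\delta$. Then $T$ is slicely determined.
\end{lemma}

\begin{proof}
Let $A$ be separable. The union $D_m$ of all weakly open $V\subset A$ with
$\diam T(V)<1/m$ is weakly dense in $A$, so $A\subset\clconv D_m$. Take a
norm-dense sequence in $D_m$ and put its $k$th term into such a set
$V_{m,k}$. If $v_{m,k}\in V_{m,k}$, each point of $T(A)$ is within $1/m$ of
$\clconv\{Tv_{m,k}: k\in\N\}$. Thus the family $(V_{m,k})$ is
$T$-determining.
\end{proof}

\begin{example}\label{strict}
There is a slicely determined operator which is not majorised by any operator
satisfying the hypothesis of Lemma~\ref{elem}(b). In particular it does not
belong to the ideal of \cite{KS}.
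\end{example}

\begin{proof}
Fix a quotient map $q\colon\ell_1\to C[0,1]$ and an uncountable set $\Gamma$.
Let $Z$ be the space of families $a=(a_\gamma)_{\gamma\in\Gamma}$ in $\ell_1$
with
$$
\|a\|=\max\Bigl\{\sup_\gamma\|a_\gamma\|,\ \sum_\gamma\|qa_\gamma\|\Bigr\}
<\infty,
$$
and put $Ta=(qa_\gamma)\in\ell_1(\Gamma,C[0,1])$.

Let $V$ be a weakly open subset of a bounded convex set in $Z$, let
$M=\sup_{a\in V}\|Ta\|$ and $\delta>0$. For a suitable finite
$\Phi\subset\Gamma$ the set
$$
V_1=\Bigl\{a\in V:\sum_{\gamma\in\Phi}\|qa_\gamma\|>M-\delta\Bigr\}
$$
is non-empty. It is weakly open, and
$\sum_{\gamma\notin\Phi}\|qa_\gamma\|<\delta$ on $V_1$. The restrictions to
$\Phi$ of the elements of $V_1$ form a bounded subset of
$\ell_1(\Phi,\ell_1)$. This space has the Radon-Nikod\'ym property, so that
subset has a slice of diameter less than $\delta$. The preimage $V_2$ of the
slice in $V_1$ satisfies $\diam T(V_2)\le3\delta$. By Lemma~\ref{small}, $T$
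is slicely determined.

Suppose that $T_1$ majorises $T$ and that all separable convex subsets of
$T_1(B(Z))$ are SCD. Then $T_1$ fixes no copy of $C[0,1]$, hence no copy of
$\ell_\infty$. By Rosenthal's theorem \cite{Ros}, an operator on
$\ell_\infty$ which fixes no copy of $\ell_\infty$ sends the unit vectors to
a null sequence. For $k\in\ker q$ we apply this to the map
$s\mapsto T_1((s_\gamma k)_\gamma)$ on $\ell_\infty(\Gamma)$, and find that
$T_1(e_\gamma\otimes k)=0$ for all but countably many $\gamma$. Since
$\ker q$ is separable, there is a $\gamma$ with
$T_1(e_\gamma\otimes\ker q)=\{0\}$. Then $L(qa)=T_1(e_\gamma\otimes a)$,
$a\in\ell_1$, defines an operator on $C[0,1]$, and $\|L(qa)\|\ge\|qa\|$. So
$T_1(B(Z))$ contains the isomorphic image $L(\frac12B(C[0,1]))$ of a set
which is not SCD, a contradiction.
\end{proof}

Composing $T$ with a point evaluation gives an example of the same kind on
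$C([0,1],Z)$, a space with the Daugavet property.

\section{Slicely determined operators are central}\label{sec3}

The first step is a version, relative to a narrow operator, of the selection
argument in \cite[Example~2.13]{AKMMS}.

\begin{lemma}\label{select}
Let $R$ be narrow on $X$, let $x,y\in S(X)$, $0<\eps<1$ and
$$
A=\{v\in B(X):\|R(v-y)\|<\eps\}.
$$
Given weakly open subsets $V_n$ of $A$, there are $v_n\in V_n$ such that
$\|x+v\|>2-\eps$ for all $v\in\conv\{v_n: n\in\N\}$.
\end{lemma}

\begin{proof}
We choose the $v_n$ inductively so that $s_n=x+v_1+\dots+v_n$ satisfies
$\|s_n\|>n+1-\eps$. Start with $s_0=x$. Suppose $s_n$ has been found, and put
$a=\|s_n\|\ge1$. Write $V_{n+1}=A\cap V$ with $V$ weakly open in $B(X)$, and
fix $u\in V_{n+1}$. For $\delta>0$, Lemma~\ref{known}(b) provides
$v_{n+1}\in V$ with $\|R(v_{n+1}-u)\|<\delta$ and
$\|s_n/a+v_{n+1}\|>2-\delta$. If $\delta$ is small, then $v_{n+1}\in A$ and
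$$
\|s_{n+1}\|\ge a(2-\delta)-(a-1)=a+1-a\delta>n+2-\eps.
$$
Finally, a convex combination $v=\sum_{k\le n}\alpha_kv_k$ satisfies
$$
\|x+v\|\ge\|s_n\|-\sum_{k\le n}(1-\alpha_k)>2-\eps.\qedhere
$$
\end{proof}

\begin{thm}\label{positive}
Every slicely determined operator $T$ on a space $X$ with the Daugavet
property is central.
\end{thm}

\begin{proof}
It is enough to show that $T\tsum R$ is a strong Daugavet operator for each
narrow $R$, because $R$ may then be replaced by $R\tsum x^*$. Fix
$x,y\in S(X)$ and $0<\eps<1$. By Lemma~\ref{known}(c) and Lemma~\ref{elem}(a)
we may assume that $X$ is separable.

The convex set $A$ of Lemma~\ref{select} contains $y$ and has a
$T$-determining sequence $(V_n)$. Choose $v_n\in V_n$ as in that lemma. Some
$v\in\conv\{v_n: n\in\N\}$ satisfies $\|T(v-y)\|<\eps$. We also have
$\|R(v-y)\|<\eps$ and $\|x+v\|>2-\eps$, so $\|v\|>1-\eps$. For $z=v/\|v\|$ it
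follows that
$$
\|x+z\|>2-2\eps,\qquad \|(T\tsum R)(z-y)\|\le(2+\|T\tsum R\|)\eps.
$$
As $\eps$ was arbitrary, the theorem is proved.
\end{proof}

\section{Operators which are not slicely determined}\label{sec4}

The converse has two parts. From an operator which is not slicely determined
we first extract a compact set of functionals witnessing this failure on each
of its open subsets. We then use this set to renorm a space of vector-valued
continuous functions.

\begin{lemma}\label{kernel}
Suppose that $T\colon Z\to Y$ is not slicely determined. Then there are a
bounded convex set $A\subset Z$ with $0\in A$ and $T(A)\subset B(Y)$, a
number $\eps\in(0,1)$, and a non-empty weak$^*$ compact set
$\Lambda\subset B(Y^*)$ without isolated points, with the following property.
For every weakly open $V\subset A$ and every non-empty relatively open
$O\subset\Lambda$,
\begin{equation}\label{dense}
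\lambda(Tz)>\eps\quad\text{for some } z\in V \text{ and some } \lambda\in O.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be a separable bounded convex set without a $T$-determining sequence.
There are $z_0\in A$ and $\eps>0$ such that every sequence $(V_n)$ of weakly
open subsets of $A$ admits a choice $v_n\in V_n$ with
\begin{equation}\label{far}
\dist(Tz_0,\conv\{Tv_n: n\in\N\})>\eps.
\end{equation}
Indeed, otherwise we could merge the sequences obtained for $\eps=1/m$ and
for $z_0$ in a countable dense subset of $A$ into a $T$-determining one.
After translating and dilating $A$, and rescaling $\eps$, we have $z_0=0$ and
$T(A)\subset B(Y)$. Then $\eps<1$.

Let $Y_0$ be the closed span of $T(A)$. The ball $B(Y_0^*)$ is compact and
metrisable in the weak$^*$ topology. Call $M\subset B(Y_0^*)$ \emph{small} if
there is a sequence $(V_n)$ of weakly open subsets of $A$ such that each
$\lambda\in M$ satisfies $\sup\lambda(T(V_n))\le\eps$ for some $n$. Subsets
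and countable unions of small sets are small. By (\ref{far}) and the
Hahn-Banach theorem, $B(Y_0^*)$ is not small.

The union of all small open subsets of $B(Y_0^*)$ is small, by the Lindel\"of
property. So its complement $\Lambda_0$ is non-empty and compact. If $O$ is
open and $O\cap\Lambda_0$ is small, then $O$ is small and therefore misses
$\Lambda_0$. Hence no non-empty relatively open subset of $\Lambda_0$ is
small. Testing with a constant sequence $V_n=V$ gives (\ref{dense}) for
$\Lambda_0$.

By Zorn's lemma there is a minimal weak$^*$ compact set
$\Lambda\subset B(Y^*)$ which is mapped onto $\Lambda_0$ by restriction to
$Y_0$. If $O\subset\Lambda$ is non-empty and relatively open, the image of
$\Lambda\setminus O$ is a proper closed subset of $\Lambda_0$. Thus the image
of $O$ contains a non-empty relatively open subset of $\Lambda_0$, and
(\ref{dense}) holds for $\Lambda$. Finally, an isolated point
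$\lambda\in\Lambda$ would contradict (\ref{dense}) for $O=\{\lambda\}$ and
$V=\{z\in A:\lambda(Tz)<\eps\}$.
\end{proof}

In the next two statements $G$ is a Banach space, $\Lambda$ is a non-empty
compact Hausdorff space without isolated points, and $w\mapsto\hat w$ is an
operator from $G$ into $C(\Lambda)$. We fix $0<r<1$, put $b=1+r$, and assume:
\begin{enumerate}
\item[(A)] $\|\hat w\|_\infty\le rb\|w\|$ for all $w\in G$;
\item[(B)] for every weakly open $V\subset B(G)$ and every non-empty open
$O\subset\Lambda$ there are $w\in V$ and $\lambda\in O$ with
$|\hat w(\lambda)|<r$.
\end{enumerate}
Let $F$ be the Banach space $C(\Lambda)\oplus G$ with the norm
$$
p(f,w)=\max\Bigl\{\|w\|,\ \frac1b\bigl\|\,|f|+|\hat w|\,\bigr\|_\infty\Bigr\},
$$
and let $D=\{(f,w)\in B(F):\|f\|_\infty\le1\}$. For $w\in B(G)$ put
$m_w=\min\{1,b-|\hat w|\}$; by (A) this is a non-negative continuous
function. Then $(f,w)\in D$ if and only if $w\in B(G)$ and $|f|\le m_w$.

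\begin{lemma}\label{hull}
For every non-empty open $O\subset\Lambda$, the set $D$ is the closed convex
hull of
$$
D_O=\{(f,w)\in D: f(\lambda)=1\text{ for some }\lambda\in O\}.
$$
\end{lemma}

\begin{proof}
Fix $(f,w)\in D$, $w^*\in G^*$, a regular Borel probability measure $\mu$ on
$\Lambda$, and $\delta>0$. By the Hahn-Banach theorem it suffices to find
$(f',w')\in D_O$ with
\begin{equation}\label{goal}
|w^*(w'-w)|<\delta,\qquad \int|f'-f|\,d\mu<3\delta.
\end{equation}

Let $N>32/\delta^2$. We choose $w_1,\dots,w_N\in B(G)$ and non-empty open
sets $O=O_0\supset O_1\supset\dots\supset O_N$ such that, with
$d_k=\hat w_k-\hat w$,
$$
|w^*(w_k-w)|<\delta,\qquad
\Bigl|\int d_jd_k\,d\mu\Bigr|<\frac{\delta^2}2\quad(j<k),\qquad
|\hat w_k|<r\text{ on }O_k.
$$
This is possible by (B): at step $k$ the first two conditions ask that $w_k$
lie in a certain weak neighbourhood of $w$. Put $w'=N^{-1}\sum_kw_k$. Then
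$|w^*(w'-w)|<\delta$, and $|\hat w'|<r$ on $O_N$, so $m_{w'}=1$ on $O_N$.
Since $\|d_k\|_\infty\le4$,
$$
\int|\hat w'-\hat w|^2\,d\mu\le\frac{16}N+\frac{\delta^2}2<\delta^2.
$$

Let $f_1=\max\{-m_{w'},\min\{f,m_{w'}\}\}$. As $|f|\le m_w$, we have
$$
|f_1-f|\le|m_w-m_{w'}|\le|\hat w-\hat w'|,
$$
and hence $\int|f_1-f|\,d\mu<\delta$. Because $\Lambda$ has no isolated
points, $O_N$ contains infinitely many disjoint non-empty open sets. One of
them, say $O'$, has measure less than $\delta$. Take a continuous
$h\colon\Lambda\to[0,1]$ which vanishes off $O'$ and attains the value $1$,
and put $f'=(1-h)f_1+h$. Then $|f'|\le m_{w'}$, so $(f',w')\in D_O$, and
(\ref{goal}) holds.
\end{proof}

Now let $X=C([0,1],F)$. For $v\in X$ write $v(0)=(f_v,w_v)$, and define
\begin{equation}\label{norm}
\|v\|=\max\Bigl\{\|f_v\|_\infty,\ \max_{0\le t\le1}p(v(t))\Bigr\}.
\end{equation}
This lies between the usual norm and $b$ times the usual norm. Its unit ball
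consists of the continuous paths in $B(F)$ which start in $D$. We identify
elements of $F$ with constant paths.

\begin{prop}\label{space}
With the norm {\rm(\ref{norm})}, $X$ has the Daugavet property. The operator
$J\colon X\to X$, $Jv=(\hat w_v,0)$, satisfies $\|\Id\pm J\|\le b$.
\end{prop}

\begin{proof}
Let $v\in B(X)$. Then
$\|f_v\pm\hat w_v\|_\infty\le\|\,|f_v|+|\hat w_v|\,\|_\infty\le b$, and by (A)
$$
p\bigl(v(t)\pm(\hat w_v,0)\bigr)\le1+\|\hat w_v\|_\infty/b\le1+r=b
$$
for all $t$. Hence $\|\Id\pm J\|\le b$.

To apply Lemma~\ref{known}(a), fix $x\in S(X)$, $u\in B(X)$, $x^*\in B(X^*)$
and $\eps>0$. There are two cases, according to which term of (\ref{norm})
gives the norm of $x$.

Suppose that $\max_tp(x(t))=1$. Here the usual argument for spaces of
continuous functions works. Choose an open interval $I\subset(0,1)$ on which
$p(x(t))>1-\eps/2$. Choose continuous functions $h_n\colon[0,1]\to[0,1]$ with
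disjoint supports in $I$, each attaining the value $1$. The paths
$v_n=(1-h_n)u+h_nx$ lie in $B(F)$ and start at $u(0)$, so $v_n\in B(X)$.
Moreover $\|x+v_n\|>2-\eps$. All finite sums $\sum\pm(v_n-u)$ have norm at
most $2$. Hence $x^*(v_n)\to x^*(u)$, and $v=v_n$ works for large $n$.

Suppose that $\|f_x\|_\infty=1$. Changing the signs of $x$, $u$ and $x^*$ if
necessary, we may assume that $O=\{\lambda: f_x(\lambda)>1-\eps\}$ is
non-empty. As $u(0)\in D$, Lemma~\ref{hull} yields $e_1,\dots,e_m\in D_O$ and
a convex combination $e=\sum\alpha_ie_i$ with $p(e-u(0))<\eps/4$. Choose a
continuous $h\colon[0,1]\to[0,1]$ with $h(0)=1$ which vanishes outside the
set where $p(e-u(t))<\eps/4$. Put $v_i=(1-h)u+he_i$. These paths lie in
$B(F)$ and start in $D_O$. Therefore $v_i\in B(X)$ and
$$
\|x+v_i\|\ge\|f_x+f_{v_i}\|_\infty>2-\eps.
$$
Also $\|\sum\alpha_iv_i-u\|=\|h\cdot(e-u)\|\le b\eps/4<\eps$. So
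$x^*(v_i)>x^*(u)-\eps$ for at least one $i$.
\end{proof}

We now combine the two parts.

\begin{prop}\label{negative}
Suppose that $T\colon Z\to Y$ is not slicely determined. Then there are a
space $X$ with the Daugavet property, a surjective operator $Q\colon X\to Z$,
an operator $U\colon Y\to X$, a functional $\varphi\in X^*$ and vectors
$x_0,v_0\in\ker Q$ with $\|x_0\|=1$, $\|v_0\|\le1$ and $\varphi(v_0)=1$, such
that
$$
J=UTQ+\varphi\otimes x_0
$$
satisfies $\|J\|\ge1$ and $\|\Id\pm J\|<2$. If $Z$ and $Y$ are separable, so
is $X$.
\end{prop}

\begin{proof}
Take $A$, $\eps$ and $\Lambda$ from Lemma~\ref{kernel}. For
$w=(z,t)\in Z\oplus_1\R$ define
$$
\hat w(\lambda)=t-\tfrac14\lambda(Tz)\qquad(\lambda\in\Lambda).
$$
Let $B_0$ be a closed ball of positive radius about $0$ in $Z\oplus_1\R$ on
which $\|\hat w\|_\infty\le\eps/16$. Let $G$ be $Z\oplus\R$ with the
equivalent norm whose unit ball is the closure of the set of all vectors
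\begin{equation}\label{ball}
\alpha(z_1,1)-(1-\alpha)(z_2,1)+w_0\qquad
(0\le\alpha\le1,\ z_1,z_2\in A,\ w_0\in B_0).
\end{equation}
This set is bounded, convex and symmetric, and it contains $B_0$. Put
$r=1-\eps/8$, so that $r>7/8$.

On $B(G)$ we have $\|\hat w\|_\infty\le\frac54+\frac1{16}<r(1+r)$, which is
(A). To check (B), let $V$ and $O$ be given. The set $V$ contains a vector
$w$ of the form (\ref{ball}). There are weakly open neighbourhoods $V_i$ of
$z_i$ in $A$ such that $w$ stays in $V$ when $z_1,z_2$ are replaced by any
$z_1'\in V_1$, $z_2'\in V_2$. By (\ref{dense}) we can choose $z_1'\in V_1$
such that the open set $O_1=\{\lambda\in O:\lambda(Tz_1')>\eps\}$ is
non-empty. Again by (\ref{dense}), we can choose $z_2'\in V_2$ and
$\lambda\in O_1$ with $\lambda(Tz_2')>\eps$. Both numbers
$1-\frac14\lambda(Tz_i')$ lie in $[\frac34,1-\frac\eps4)$. So the resulting
vector $w'\in V$ satisfies
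$$
|\hat w'(\lambda)|\le1-\frac\eps4+\frac\eps{16}<r.
$$

Let $X$ and $J$ be as in Proposition~\ref{space}; thus
$\|\Id\pm J\|\le2-\eps/8$. Define $Q$ and $\varphi$ by $w_v=(Qv,\varphi(v))$.
For $y\in Y$ let $Uy$ be the constant path $(-\frac14\tilde y,0)$, where
$\tilde y(\lambda)=\lambda(y)$. Let $x_0$ and $v_0$ be the constant paths
$(\mathbf 1,0)$ and $(0,(0,1))$. Then $Q$ is onto, $Qx_0=Qv_0=0$,
$\|x_0\|=1$, $\varphi(v_0)=1$ and $J=UTQ+\varphi\otimes x_0$. Since $0\in A$,
we have $(0,1)\in B(G)$, and hence $\|v_0\|\le1$. Finally $Jv_0=x_0$, so
$\|J\|\ge1$.

If $Z$ and $Y$ are separable, then $\Lambda$ is metrisable and $X$ is
separable.
\end{proof}

Here is our main result. Condition (v) involves the alternative Daugavet
equation of \cite{MO}, which is weaker than (\ref{DE}).

\begin{thm}\label{main}
For an operator $T\colon Z\to Y$ the following are equivalent. In
{\rm(ii)--(v)}, $X$ runs through all spaces with the Daugavet property, and
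$Q\colon X\to Z$, $U\colon Y\to X$ run through all operators.
\begin{enumerate}
\item[(i)] $T$ is slicely determined.
\item[(ii)] $TQ$ is always central.
\item[(iii)] $TQ$ is always narrow.
\item[(iv)] $\|\Id+UTQ\|=1+\|UTQ\|$ always holds.
\item[(v)] $\max_\pm\|\Id\pm UTQ\|=1+\|UTQ\|$ always holds.
\end{enumerate}
If $Y$ is separable, it is enough to consider separable spaces $X$.
\end{thm}

\begin{proof}
Lemma~\ref{elem}(a) and Theorem~\ref{positive} give (i)$\Rightarrow$(ii). The
implications (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(v) are trivial, and
(iii)$\Rightarrow$(iv) follows from Lemma~\ref{known}(d).

(iii)$\Rightarrow$(i): If (i) fails, apply Proposition~\ref{negative}. The
operator $J$ is majorised by a multiple of $TQ\tsum\varphi$ and does not
satisfy (\ref{DE}). By Lemma~\ref{known}(d), $TQ$ is not narrow.

At this point we know that (i), (ii) and (iii) are equivalent. It follows
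that the sum of two slicely determined operators $T',T''\colon Z\to Y$ is
slicely determined. Indeed, $T'Q\tsum T''Q$ is narrow by (ii), and it
majorises $(T'+T'')Q$.

(v)$\Rightarrow$(i): Suppose that (i) fails. Then $T\ne0$, so there are
$z_1\in Z$ and $y^*\in Y^*$ with $y^*(Tz_1)=1$. Put $Z_1=\ker(y^*T)$ and
$Y_1=\ker y^*$, and let $T_1\colon Z_1\to Y_1$ be the restriction of $T$. If
$P$ is the projection onto $Z_1$ along $z_1$, then $T$ differs from $T_1P$ by
an operator of rank one. Such operators are slicely determined, so by the
preceding paragraph $T_1$ is not. Proposition~\ref{negative}, applied to
$T_1$, gives $X$, $Q_1$, $U_1$, $\varphi$ and $x_0$. Define
$$
Qv=Q_1v+\varphi(v)z_1,\qquad U(y+tTz_1)=U_1y+tx_0\quad(y\in Y_1,\ t\in\R).
$$
Then $UTQ=U_1T_1Q_1+\varphi\otimes x_0$, and therefore
$$
\max_\pm\|\Id\pm UTQ\|<2\le1+\|UTQ\|.
$$

For the last assertion, note that if $T$ is not slicely determined, then
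neither is its restriction to a suitable separable subspace. Applied to this
restriction, the above constructions give a separable $X$.
\end{proof}

\begin{cor}\label{ideal}
The slicely determined operators form an operator ideal. It contains every
operator ideal whose members $T\colon X\to X$ satisfy {\rm(\ref{DE})}
whenever $X$ has the Daugavet property. In particular it contains every
operator ideal whose members defined on such spaces are narrow.
\end{cor}

\begin{proof}
The ideal properties are contained in Lemma~\ref{elem} and in the last proof.
A member $T$ of an ideal as described satisfies (iv), since $UTQ$ belongs to
the same ideal.
\end{proof}

\section{Range spaces and rich subspaces}\label{sec5}

Rich subspaces inherit the Daugavet property \cite[Theorem~5.2]{KSW}, and $W$
is rich whenever $X/W$ has the Radon-Nikod\'ym property or contains no copy
of $\ell_1$ \cite[Proposition~5.3]{KSW}. We can now identify all quotients
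with this effect. For separable $Y$, the fact that (i) below implies the
other conditions goes back to \cite{AKMMS}; the reverse implications are new.

\begin{thm}\label{range}
For a Banach space $Y$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every separable closed subspace of $Y$ is SCD.
\item[(ii)] Every operator from a space with the Daugavet property into $Y$
is narrow.
\item[(iii)] On every space $X$ with the Daugavet property, every operator
$X\to X$ which factors through $Y$ satisfies {\rm(\ref{DE})}.
\item[(iv)] If $X$ has the Daugavet property and $X/W$ is isomorphic to $Y$,
then $W$ is rich.
\item[(v)] If $X$ has the Daugavet property and $X/W$ is isomorphic to $Y$,
then $W$ has the Daugavet property.
\end{enumerate}
\end{thm}

\begin{proof}
The first three conditions are equivalent by Lemma~\ref{elem}(c) and
Theorem~\ref{main} applied to $\Id_Y$. Clearly (ii) implies (iv), which
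implies (v).

If (i) fails, apply Proposition~\ref{negative} to $\Id_Y$ and put $W=\ker Q$.
Then $X/W$ is isomorphic to $Y$. On $W$ the operator $J$ coincides with
$\varphi\otimes x_0$, which maps $W$ into $W$. This rank-one operator on $W$
has norm at least $1$, because $v_0\in W$, while $\|\Id_W+J|_W\|<2$. So (v)
fails.
\end{proof}

A pointwise unconditionally convergent sum of narrow operators is narrow on
$C(K,E)$ for many spaces $E$, including all separable locally uniformly
convex ones \cite{BKSSW}. Operators from $L_1$ into spaces with an
unconditional basis are narrow as well \cite{KKW}. Nothing of the kind is
true in general, even for sums of rank-one operators.

\begin{cor}
There are a separable space $X$ with the Daugavet property and an operator
$J\colon X\to X$ which factors through a space with an unconditional basis
and satisfies
$$
\max_\pm\|\Id\pm J\|<1+\|J\|.
$$
In particular, a pointwise unconditionally convergent sum of rank-one
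operators need not be narrow and need not satisfy the Daugavet equation.
\end{cor}

\begin{proof}
By Theorem~\ref{main} we only need a space with an unconditional basis which
is not SCD. Such a space was found by L\~oo and Perreau
\cite[Theorem~3.6]{LP}; we recall their argument. Let $Y$ be the completion
of the finitely supported functions on the dyadic tree under the norm
$\sup_\beta\sum_{t\in\beta}|y(t)|$, where $\beta$ runs through the branches.
The unit vectors $e_t$ form an unconditional basis. Let $A$ be the positive
part of $B(Y)$, and let $V_n$ be weakly open subsets of $A$.

We choose nodes $s_1\prec s_2\prec\cdots$ and $v_n\in V_n$ with
$\sum_{t\preceq s_n}v_n(t)=1$. At step $n$, take a finitely supported
$v\in V_n$ and a node $s$ deeper than its support, with $s\succ s_{n-1}$ if
$n>1$. Put $a=\sum_{t\preceq s}v(t)$. If $(t_k)$ is an infinite antichain of
successors of $s$, then $(e_{t_k})$ is equivalent to the basis of $c_0$. So
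$v+(1-a)e_{t_k}$ belongs to $V_n$ for large $k$; call this vector $v_n$ and
put $s_n=t_k$. Summation along the branch through the nodes $s_n$ is a
bounded functional which equals $1$ at every $v_n$. Hence
$0\notin\clconv\{v_n: n\in\N\}$, and $A$ is not SCD.
\end{proof}

\section{Narrow operators on $L_1$}\label{sec6}

An operator $T$ on $L_1=L_1[0,1]$ is \emph{$L_1$-narrow}, or narrow in the
sense of Plichko and Popov \cite{PP}, if for each measurable set $B$ and each
$\eps>0$ there is a function $h$ with $|h|=\chi_B$ and $\|Th\|\le\eps$. Such
operators are narrow, and Question~2 of \cite{KSW} asks whether the converse
holds. We shall construct a rich subspace whose quotient map almost preserves
the norms of all uniformly bounded functions.

Subspaces of $L_1$ generated by independent functions with heavy tails go
back to Bourgain and Rosenthal \cite{BR}. Talagrand \cite{Tal} used them in
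his work on quotients of $L_1$, and Kadets and Werner \cite{KW} used them to
produce the Daugavet property. The next lemma is a variant of the basic lemma
of those constructions. Unmarked norms in this section are $L_1$-norms.

\begin{lemma}\label{pareto}
For each $\eta\in(0,1)$ there is a random variable $g\ge0$ with $\E g=1$ and
$\PP(g>\eta)\le\eta$ which has the following property. If $g_1,g_2,\dots$ are
independent copies of $g$ and $d\in\lin\{g_j-1: j\in\N\}$, then some event
$E$ determined by the $g_j$ satisfies
$$
\PP(E)\le\eta,\qquad \int_{E^c}|d|\le\int_E|d|+\eta\|d\|.
$$
\end{lemma}

\begin{proof}
Let $1<p<3/2$ and $\kappa=1-1/p$, and let
$\PP(g>s)=\min\{1,(\kappa/s)^p\}$ for $s>0$. Then $\E g=1$. Consider
$d=\sum a_j(g_j-1)$, normalised by $\sum|a_j|^p=1$, and put
$\xi_j=|a_j|g_j$. We have
$$
\sum_j\PP(\xi_j>s)\le(\kappa/s)^p\qquad(s>0),
$$
with equality for $s\ge\kappa$. So $E=\{\max_j\xi_j>\sqrt\kappa\}$ has
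probability at most $\sqrt\kappa$.

Let $d'$ be the sum $\sum a_jg_j\chi_{\{\xi_j\le\sqrt\kappa\}}$ minus its
mean. Off $E$ we have $d=c+d'$ for a constant $c$. By independence,
$$
\|d'\|_2^2\le\int_0^{\sqrt\kappa}2s(\kappa/s)^p\,ds\le4\kappa.
$$
As $d$ has mean zero, it follows that
$$
\int_{E^c}|d|\le|c|\,\PP(E^c)+2\sqrt\kappa
\le\Bigl|\int_{E^c}d\Bigr|+4\sqrt\kappa\le\int_E|d|+4\sqrt\kappa.
$$

It remains to bound $\|d\|$ from below. For $s\ge1$, independence gives
$\PP(\max_j\xi_j>s)\ge1-e^{-(\kappa/s)^p}\ge\frac12(\kappa/s)^p$. By
symmetrisation and the inequality $|a_j(g_j-1)|\ge\xi_j-1$,
$$
\|d\|\ge\frac12\,\E\max_j|a_j(g_j-1)|
\ge\frac14\int_1^\infty(\kappa/s)^p\,ds=\frac{\kappa^{p-1}}{4p}.
$$
The last expression tends to $1/4$ as $p\to1$. Choose $p$ so that it is at
least $1/5$ and $20\sqrt\kappa\le\eta$. Then $4\sqrt\kappa\le\eta\|d\|$ and
$\PP(g>\eta)\le\kappa/\eta\le\eta$.
\end{proof}

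\begin{thm}
For each $\eps\in(0,1)$ there is a rich subspace $W\subset L_1$ such that
\begin{equation}\label{L1}
\dist(h,W)\ge\|h\|-\eps\|h\|_\infty\qquad(h\in L_\infty).
\end{equation}
Consequently the quotient map $L_1\to L_1/W$ is narrow but not $L_1$-narrow.
\end{thm}

\begin{proof}
We work on the product probability space $[0,1]^{\N\times\N}$, which is
isomorphic to $[0,1]$. Choose $\eta_n>0$ with $\sigma=\sum\eta_n\le\eps/6$.
Let $g_{n,j}$ be a function of the coordinate $(n,j)$ whose distribution is
that of Lemma~\ref{pareto} for $\eta_n$. Let $\mathcal F_n$ be generated by
the coordinates $(m,j)$ with $m\le n$, and let $\mathcal F_0$ be trivial.
Define $W$ as the closed span of the functions
$$
\chi_B\,(g_{n,j}-1)\qquad(n,j\in\N,\ B\in\mathcal F_{n-1}).
$$

We first show that $W$ is rich. Let $x,y\in S(L_1)$. By approximation we may
assume that they are simple and $\mathcal F_{n-1}$-measurable, with $n$ as
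large as we wish. Put $v_j=yg_{n,j}$. Then $\|v_j\|=1$ and $v_j-y\in W$. By
independence, the set $\{g_{n,j}>\eta_n\}$ carries at most $\eta_n$ of the
norm of $x$, and its complement carries at most $\eta_n$ of the norm of
$v_j$. Hence $\|x+v_j\|\ge2-4\eta_n$. By the law of large numbers, the
Ces\`aro means of every subsequence of $(v_j)$ converge to $y$ in norm, so
$v_j\to y$ weakly. Thus $q\tsum x^*$ is a strong Daugavet operator for each
$x^*\in L_1^*$, where $q$ is the quotient map.

To prove (\ref{L1}), take $y$ in the linear span of the generating functions.
We can write $y=d_1+\dots+d_N$ with $d_n=\sum_k\chi_{B_{n,k}}d_{n,k}$. Here
$(B_{n,k})_k$ is a finite $\mathcal F_{n-1}$-measurable partition and
$d_{n,k}\in\lin\{g_{n,j}-1: j\in\N\}$. The sums $y_n=d_1+\dots+d_n$ form a
martingale, so $\|d_n\|\le2\|y\|$. Let $E_{n,k}$ be the event associated with
$d_{n,k}$ by Lemma~\ref{pareto}, and put
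$E_n=\bigcup_k(B_{n,k}\cap E_{n,k})\in\mathcal F_n$. By independence,
$\PP(E_n)\le\eta_n$ and
\begin{equation}\label{cond}
\int_{B\setminus E_n}|d_n|\le\int_{B\cap E_n}|d_n|+2\eta_n\|y\|
\qquad(B\in\mathcal F_{n-1}).
\end{equation}

Set $H_n=E_1\cup\dots\cup E_n$, $H_0=\emptyset$, $y_0=0$, and
$$
\Delta_n=\int_{H_n}|y_n|-\int_{H_n^c}|y_n|.
$$
The martingale property gives
$\int_{H_{n-1}}|y_n|\ge\int_{H_{n-1}}|y_{n-1}|$. For $B=H_{n-1}^c$, the
triangle inequality and (\ref{cond}) give
$$
\int_{B\cap E_n}|y_n|-\int_{B\setminus E_n}|y_n|
\ge-\int_B|y_{n-1}|-2\eta_n\|y\|.
$$
Adding these inequalities, we get $\Delta_n\ge\Delta_{n-1}-2\eta_n\|y\|$.
Hence $\Delta_N\ge-2\sigma\|y\|$, while $\PP(H_N)\le\sigma$. For
$h\in L_\infty$ we conclude that
\begin{align*}
\|h-y\|&\ge\int_{H_N}(|y|-|h|)+\int_{H_N^c}(|h|-|y|)\\
&\ge\|h\|-2\sigma\|h\|_\infty-2\sigma\|y\|.
\end{align*}
If $\|y\|\le2\|h\|$, this is at least $\|h\|-6\sigma\|h\|_\infty$. Otherwise
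$\|h-y\|\ge\|h\|$. This proves (\ref{L1}). In particular $\|qh\|\ge1-\eps$
whenever $|h|=1$, so $q$ is not $L_1$-narrow.
\end{proof}

\section{Questions}

Two points are not settled by our arguments.

\begin{enumerate}
\item The domain of the operator in Example~\ref{strict} is not separable. Is
every slicely determined operator on a separable space majorised by a
hereditarily SCD operator?
\item The gap $2-\|\Id+J\|$ obtained in Proposition~\ref{negative} depends on
the given operator. Suppose that $Y$ is separable and not SCD, and let
$\eps>0$. Is there an operator $J$ on a space with the Daugavet property
which factors through $Y$ and satisfies $\|J\|=1$ and $\|\Id+J\|\le1+\eps$?
\end{enumerate}

\end{document}
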